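# From dismantlability to correlation decay and optimal mixing in relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño, Bulatov, Dalmau and Larose proved that the square of a finite relational structure $H$ dismantles into its diagonal exactly when all spaces $\mathrm{Hom}(G,H)$ are connected and combinatorially mixing. We prove that the same condition gives bounded site-dependent weights with exponential spatial mixing at any prescribed rate, and with $O(n\log n)$ mixing of Glauber dynamics. We also characterize, by a monotone form of dismantling, the structures for which site-independent weights suffice. For dismantlable graphs our results improve the $O(n^2)$ mixing bound of Dyer, Jerrum and Vigoda.

## 1. Introduction

### 1.1 Setting

Fix a finite signature, a finite structure $H$ with $q$ elements, and a set $J\subseteq H$. Structures are countable, and we use one letter for a structure and its universe. Elements of $H$ are *values*, and elements of a source structure $G$ are *sites*.

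The degree of a site is the number of tuples containing it. Two sites are adjacent if they occur in a common tuple. This defines the distance $\operatorname{dist}$, closed balls $B(x,r)$ and outer boundaries $\partial V$.

An element $a'$ *dominates* $a$ if replacing any one occurrence of $a$ by $a'$, in any tuple of any relation, gives a tuple of that relation. If $a'\ne a$, the *fold* $a\mapsto a'$ is the resulting retraction that deletes $a$. A structure *dismantles* to any substructure reached by a sequence of folds. The central condition of [1] is:

**(A)** $H^2$ dismantles to a substructure of its diagonal that contains $(a,a)$ for all $a\in J$.

An *instance* consists of a structure $G$, a finite set $V$ of *free* sites, and $\phi\in\mathrm{Hom}(G,H)$, which *pins* the other sites. Its set $\Omega$ of *solutions* consists of the homomorphisms equal to $\phi$ off $V$. It is a *$J$-instance* if $G$ is finite and all pinned values lie in $J$.

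A *field* on $G$ is a family of functions $\lambda_x:H\to(0,\infty)$, $x\in G$. An *activity* is a field that does not depend on $x$. A field defines the distribution
$$\mu_{V,\phi}(\sigma)\propto\prod_{x\in V}\lambda_x(\sigma(x)),\qquad \sigma\in\Omega .$$
A Gibbs measure is a probability measure on $\mathrm{Hom}(G,H)$ with these conditional distributions. *Glauber dynamics* repeatedly resamples a uniformly chosen free site given the others.

Call a field **$(\alpha,C)$-mixing** if it has the following two properties.

**(SM)** For all finite $W\subseteq V\subseteq G$ and all $\phi_1,\phi_2\in\mathrm{Hom}(G,H)$,
$$\big\|\mu_{V,\phi_1}|_W-\mu_{V,\phi_2}|_W\big\|_{TV}\le C|W|e^{-\alpha\operatorname{dist}(W,D)},$$
where $D=\partial V\setminus\{y:\phi_1(y)=\phi_2(y)\in J\}$.

**(LS)** Whenever $\phi(\partial V)\subseteq J$, the measure $\mu=\mu_{V,\phi}$ satisfies the log-Sobolev inequality
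$$\operatorname{Ent}_\mu f\le C\,\mathcal E(\sqrt f)\quad(f\ge0),\qquad \mathcal E(h)=\sum_{x\in V}\mu[\operatorname{Var}_x h].$$
Moreover, Glauber dynamics comes within total variation distance $\varepsilon\le 1/4$ of $\mu$ in $Cn\log(n/\varepsilon)$ steps from any start, where $n=|V|$.

Here $\operatorname{Ent}_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$, and $\operatorname{Var}_x$ is the variance conditional on all sites but $x$.

Following [1], *$J$-SM* means (SM) for singletons $W$, with some $\alpha,C>0$. This is weak spatial mixing for $J=\emptyset$ and strong spatial mixing for $J=H$. Letting $V$ exhaust $G$ shows that (SM) allows at most one Gibbs measure.

Finally, $\mathrm{Hom}(G,H)$ has *topological strong spatial mixing (TSSM) with gap $g\ge 1$* if the following holds. For all homomorphisms $\sigma,\tau$ and all sets $U,W$ at distance at least $g$, some homomorphism equals $\sigma$ on $U$, equals $\tau$ on $W$, and equals both wherever they agree.

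### 1.2 Previous results

Brightwell and Winkler [2] proved that a graph $H$ is dismantlable if and only if every bounded-degree graph $G$ admits an activity with a unique Gibbs measure. Dyer, Jerrum and Vigoda [3] showed that such $H$ have activities with Glauber mixing time $O(n^2)$.

Briceño and Pavlov [4] strengthened uniqueness to weak spatial mixing. They showed that dismantlability does not suffice for strong spatial mixing, and that their "unique maximal configuration" property does. Briceño [5] proved that strong spatial mixing at a high enough rate on $\mathbb Z^2$ implies TSSM.

The main theorem of Briceño, Bulatov, Dalmau and Larose [1, Theorem 3.6] covers all relational structures and all $J$. It states that (A) is equivalent to connectedness and gluing properties of the spaces $\mathrm{Hom}(G,H)$, relative to $J$. None of its equivalent conditions is probabilistic. The authors show that (A) is necessary for $J$-SM, but does not guarantee an activity with a unique Gibbs measure [1, Propositions 5.1 and 5.4].

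### 1.3 New results

The first theorem keeps hypothesis (A). It upgrades connectedness to optimal mixing, and gluing to exponential decay of correlations.

**Theorem 1.** Condition (A) is equivalent to each of the following.

* **(G1)** Every bounded-degree $G$ has a field satisfying $J$-SM.
* **(G2)** For all $\Delta$ and $\alpha>0$ there is $C$ such that every $G$ of degree at most $\Delta$ has an $(\alpha,C)$-mixing field with values in $[1,C]$.

For $J=\emptyset$ it is also equivalent to:

* **(G3)** Every bounded-degree $G$ has a field with at most one Gibbs measure.

The proof also gives a result about a single system, in the direction opposite to that of [5].

**Theorem 2.** Suppose $G$ has bounded degree and $\mathrm{Hom}(G,H)$ has TSSM. Then for every $\alpha>0$, some field with finitely many values satisfies (SM) with $J=H$ and rate $\alpha$. For a nearest-neighbour shift of finite type on $\mathbb Z^d$, the field can be chosen periodic.

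To characterize when activities suffice we need some definitions. A *level system* on $G$ assigns to each site $x$ subsets $A_1(x),\dots,A_m(x)$ of $H$ that together separate all values. For a solution $\sigma$ of an instance, put
$$S_i(\sigma)=\{x\in V:\sigma(x)\in A_i(x)\}.$$
Let $\Omega_0=\Omega$, and let $\Omega_i$ be the set of maximizers of $|S_i|$ in $\Omega_{i-1}$. Members of $\Omega_i$ are called *$i$-optimal*.

The instance has the **exchange property** at level $i$, with radius $R$, if:

> for all $\sigma,\tau\in\Omega_{i-1}$ and $x\in S_i(\tau)$, some $\gamma\in\Omega_{i-1}$ equals $\sigma$ off $B(x,R)$ and has $S_i(\gamma)\supseteq S_i(\sigma)\cup\{x\}$.

When no level is named, the property is required at all levels.

Now suppose the level system is *homogeneous*, meaning that $A_i(x)=A_i$ for all $x$. Write $a\equiv_i b$ if none of $A_1,\dots,A_i$ separates $a$ from $b$.

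Regard each induced substructure $Q$ of $H^2$ as a $J$-instance, by pinning each $(a,a)\in Q$ with $a\in J$ to the value $a$. The projections $\pi_1,\pi_2$ are solutions. Let $P_i$ be the substructure of $H^2$ induced on the union of all $Q$ for which both projections are $i$-optimal. Thus $P_0=H^2$.

A fold $(a_1,a_2)\mapsto(a_1',a_2')$ is *$i$-monotone* if $(a_1,a_2)$ is not pinned and, for $j=1,2$,
$$a_j'\equiv_{i-1}a_j\qquad\text{and}\qquad a_j\in A_i\Rightarrow a_j'\in A_i .$$
A pair is *split* at level $i$ if exactly one of its coordinates is in $A_i$. Level $i$ is *good* if $P_{i-1}$ dismantles, by $i$-monotone folds, to a structure with no split pair.

**Theorem 3.** The following are equivalent.

* **(M)** Some homogeneous level system has all levels good.
* **(E)** For some homogeneous level system and some $R$, every $J$-instance has the exchange property with radius $R$.
* **(H1)** Every bounded-degree $G$ has an activity satisfying $J$-SM.
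* **(H2)** For all $\Delta$ and $\alpha>0$ there are a constant $C$ and a single activity that is $(\alpha,C)$-mixing on every $G$ of degree at most $\Delta$.

For $J=\emptyset$ they are also equivalent to:

* **(H3)** Every bounded-degree $G$ has an activity with at most one Gibbs measure.

In (M) it suffices to test systems that list, in some order, the $q-1$ nonempty proper initial segments of a linear order on $H$. In particular, these conditions are decidable.

**Corollary 4.**

1. If $H$ dismantles to one element, then for every $\Delta$ some activity gives Glauber mixing time $O(n\log n)$ on all $n$-site structures of degree at most $\Delta$ that map to $H$.
2. Every reflexive Helly graph satisfies (H2) with $J=H$.
3. For $J=H$, there is a graph on 21 vertices that satisfies (A) but not (H1).

To my knowledge these results are new, including for graphs. Part 1 improves [3], and the order $n\log n$ is already necessary for $n$ isolated sites when $q\ge2$. Part 3 shows that the site dependence in Theorem 1 is unavoidable even when $H$ is a graph.

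As in [1], $G$ ranges over all structures of the signature, and weights are placed on values. Additional weights on tuples are not considered.

## 2. Tools

We use three results from the literature.

**Fact A** ([1, Theorem 3.6]). If (A) holds, then $H$ dismantles to a structure $I\supseteq J$ whose square dismantles to its diagonal. Consequently:

* there is $g$ such that every $\mathrm{Hom}(G,I)$ has TSSM with gap $g$;
* for finite $G$, any two members of $\mathrm{Hom}(G,I)$ are joined by single-site changes that never alter a site where they agree.

**Fact B** ([1, Lemma 5.7 and its proof]). If (A) fails, there are a bounded-degree $G$, a site $x_0$ and homomorphisms $\phi_1,\phi_2:G\to H$ with $\phi_1(x_0)\ne\phi_2(x_0)$, having the following property. Let $V\ni x_0$ be finite and contain no site $y$ with $\phi_1(y)=\phi_2(y)\in J$. Then any two homomorphisms that equal $\phi_1$ and $\phi_2$ respectively off $V$ differ at $x_0$.

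**Fact C** (Caputo and Salez [6, Theorem 2], for one kernel). Let $T$ be a Markov kernel on a finite metric space $(\Omega,d)$, with stationary distribution $\mu>0$ and adjoint $T^*$. Let $\mathcal W_1,\mathcal W_\infty$ denote Wasserstein distances. Suppose that for some $v>0$ and all $\sigma,\tau$,
$$\mathcal W_\infty\big(T^*(\sigma,\cdot),T^*(\tau,\cdot)\big)\le v\,d(\sigma,\tau),\qquad v\,\mathcal W_1\big(T(\sigma,\cdot),T(\tau,\cdot)\big)\le\tfrac12 d(\sigma,\tau).$$
Then $\operatorname{Ent}_\mu(T^*f)\le\frac12\operatorname{Ent}_\mu f$ for all $f\ge0$.

We also use the standard fact that subsequential weak limits of $\mu_{V_n,\phi_n}$, with $V_n$ exhausting a bounded-degree $G$, are Gibbs measures.

The next lemma is the tapering device of [1, 2].

**Lemma 5.** Let a structure $P$ dismantle to $K$ by folds $a_j\mapsto a_j'$, $1\le j\le s$. Let $G$ be finite, $W\subseteq G$ and $\sigma\in\mathrm{Hom}(G,P)$. For $j=1,\dots,s$ in turn, replace $a_j$ by $a_j'$ at all sites within distance $s-j$ of $W$, one site at a time. Every intermediate map is a homomorphism, and the final map sends $W$ into $K$.

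*Proof.* During stage $j$, no site within distance $s-j+1$ of $W$ has a value among $a_1,\dots,a_{j-1}$. So each tuple through a site being changed maps into the substructure in which $a_j'$ dominates $a_j$. If the site occurs repeatedly in the tuple, apply domination once per occurrence. The sites of $W$ take part in all stages, so their final values lie in $K$. ∎

**Lemma 6.** Assume (A). If two solutions of a $J$-instance agree off $B(x,r)$, they are joined through solutions by single-site changes inside $B(x,r+q)$.

*Proof.* Apply Lemma 5 to both solutions, using the folds from $H$ to $I$ and $W=B(x,r+1)$. Pins are unchanged, since $J\subseteq I$. The resulting maps are $I$-valued on $W$ and agree wherever the original maps did.

Join their restrictions to the induced structure on $W$ using Fact A. Only free sites of $B(x,r)$ change. Every tuple through such a site lies in $W$, so the changes are valid in $G$. ∎

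Finally, the exchange property at level $i$ immediately implies
$$S_i(\tau)\subseteq S_i(\sigma)\qquad(\sigma\in\Omega_i,\ \tau\in\Omega_{i-1}).\tag{1}$$
So if it holds at levels $1,\dots,i$, all $i$-optimal solutions have the same sets $S_1,\dots,S_i$. If it holds at all levels, $\Omega_m$ consists of a single solution $\sigma^*$.

## 3. Exchange implies mixing

Let $v_r$ bound the size of a ball of radius $r$ in structures of degree at most $\Delta$.

**Proposition 7.** Let $G$ have degree at most $\Delta$ and carry a level system with $m$ levels. Suppose every $J$-instance on a finite induced substructure of $G$ has the exchange property with radius $R$. Put $w=v_R+1$ and
$$\lambda_x(a)=\exp\Big(\beta\sum_{i=1}^m w^{m-i}\,\mathbf 1[a\in A_i(x)]\Big).$$
Given $\alpha>0$, there are $\beta,C>0$, depending only on $H,J,\Delta,m,R,\alpha$, for which (SM) holds. If (A) holds, then (LS) holds as well.

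The proof constructs a Markov kernel of bounded range that almost forgets its input.

### 3.1 The scan

Consider an instance with the exchange property. For $x\in V$, the *block* at $x$ is $V\cap B(x,R)$. We define its *level-$i$ update*.

Fix the values outside the block and consider all valid fillings of the block. Write $u\prec u'$ if $S_l(u)=S_l(u')$ for $l<i$ and $S_i(u)\subsetneq S_i(u')$. If $u$ is $\prec$-maximal, let $\hat u=u$. Otherwise let $\hat u$ be the first $\prec$-maximal filling above $u$, in a fixed ordering.

The update replaces the current filling $u$ by a sample from the conditional Gibbs distribution on the *fibre* $\{u':\widehat{u'}=\hat u\}$. It reads only the block and its boundary.

Since $w^{m-i}-(w-1)\sum_{l>i}w^{m-l}=1$, every other member of the fibre has weight at most $e^{-\beta}$ times that of $\hat u$. The outcome is therefore $\hat u$ with probability at least $1-\xi$, where $\xi=q^{v_R}e^{-\beta}$. We implement each update with its own uniform variable $U\in[0,1]$, so that the outcome is $\hat u$ whenever $U\le1-\xi$. Call such a $U$ *typical*.

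Colour the sites with $v_{2R+1}$ colours so that distinct sites within distance $2R+1$ have different colours. Blocks with centres of the same colour are disjoint, and no tuple meets two of them.

A *layer* performs the level-$i$ updates at all centres of one colour. It is the conditional expectation with respect to a partition of $\Omega$ into products of fibres. In particular it preserves $\mu$ and is self-adjoint.

The *scan* performs all layers of level 1, then all layers of level 2, and so on. It has $\ell=mv_{2R+1}$ layers. Write $\Phi:\Omega\to\Omega$ for the resulting random map, and set
$$L=\ell(2R+1),\qquad v=v_L,\qquad \zeta=mv\xi .$$
Each layer has range $2R+1$. So $\Phi\sigma(y)$ depends only on the instance, the input $\sigma$ and the random variables within $B(y,L)$.

**Claim.** For all $\sigma,\tau\in\Omega$ and every site $y$,
$$\Pr[\Phi\sigma(y)\ne\Phi\tau(y)]\le\zeta\cdot\mathbf 1\big[\sigma|_{B(y,L)}\ne\tau|_{B(y,L)}\big].\tag{2}$$

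*Proof.* Suppose first that all variables are typical. Assume inductively that the state is in $\Omega_{i-1}$ when level $i$ begins. The level-$i$ updates preserve $S_1,\dots,S_{i-1}$ and never shrink $S_i$.

If $x\in S_i(\sigma^*)$, then $x\in S_i$ just after the update at $x$. Otherwise the exchange property, with $\tau=\sigma^*$, would contradict the maximality of the new filling. So level $i$ ends in $\Omega_i$, and the scan outputs $\sigma^*$.

By locality, $\Phi\sigma(y)=\sigma^*(y)$ for every $\sigma$ as soon as the variables centred in $B(y,L)$ are typical. There are at most $mv$ of these, so this fails with probability at most $\zeta$. Locality also gives the indicator in (2). ∎

Choose $\beta$ so large that $\zeta v\le e^{-\alpha L}$ and $\zeta v^2\le\frac12$.

### 3.2 Proof of (SM)

This is a disagreement argument in the spirit of [7]. Given $V,\phi_1,\phi_2$, pass to the induced structure on $V\cup\partial V$. This preserves both distributions on $V$ and does not decrease distances.

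Let $\Omega^1,\Omega^2$ be the two solution sets. Both lie in the solution set of the $J$-instance obtained by making $D$ free. Use the same colouring, orderings and random variables for the scans of all three instances.

If $\operatorname{dist}(y,D)>L$, the output at $y$ does not depend on whether $D$ is free. So for such $y$, inequality (2) holds when $\sigma\in\Omega^1$ and $\tau\in\Omega^2$ are each updated by their own scan.

Start from samples of $\mu_{V,\phi_1}$ and $\mu_{V,\phi_2}$, and apply $j$ independent coupled scans. Both marginal laws are preserved. Let $p_j$ be the largest probability of disagreement at a site $y$ with $\operatorname{dist}(y,D)>jL$. By (2), $p_j\le\zeta v\,p_{j-1}$. Hence $p_j\le e^{-\alpha Lj}$.

Take $j=\lceil\operatorname{dist}(W,D)/L\rceil-1$, or let $j\to\infty$ if the distance is infinite. A union bound over $W$ gives (SM) with $C=e^{\alpha L}$.

### 3.3 Proof of (LS)

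After restricting to $V\cup\partial V$ we have a $J$-instance. Constants below depend only on $H,J,\Delta,m,R,\alpha$.

Let $T_1,\dots,T_\ell$ be the layers and let $T=T_1\cdots T_\ell$ be the scan. Its adjoint $T^*=T_\ell\cdots T_1$ is the reversed scan. Give $\Omega$ the Hamming metric $d$.

With common random variables, the reversed scan multiplies distances by at most $v$. By (2), $\mathbb E\,d(\Phi\sigma,\Phi\tau)\le\zeta v\,d(\sigma,\tau)$. So Fact C applies. Writing $f_0=f$ and $f_j=T_jf_{j-1}$, it gives
$$\tfrac12\operatorname{Ent}f\le\sum_{j=1}^{\ell}\big(\operatorname{Ent}f_{j-1}-\operatorname{Ent}f_j\big).\tag{3}$$

We bound the right side by a "sweeping out" argument of the kind used in [8]. Define
$$o_{x,r}h(\sigma)=\max\{(h(\sigma)-h(\tau))^2:\tau\in\Omega,\ \tau=\sigma\text{ off }B(x,r)\},\qquad \mathcal D_r(h)=\sum_{x\in V}\mu[o_{x,r}h].$$
The following three estimates hold for all $f\ge0$ and all $h$.

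**(i)** $\operatorname{Ent}f-\operatorname{Ent}T_jf\le C_1\mathcal D_R(\sqrt f)$.

The left side is the average entropy of $f$ on a cell of the partition defining $T_j$. On each cell, $\mu$ is a product over blocks. By tensorization, the entropy on a cell is at most the sum of the average entropies on single fibres.

The distribution $\nu$ on a fibre has atoms bounded below. Hence $\operatorname{Ent}_\nu f\le C_1\operatorname{Var}_\nu\sqrt f$ (see [9]). On a fibre of the block at $x$, this variance is at most $\nu[o_{x,R}\sqrt f]$.

**(ii)** $\mathcal D_r(\sqrt{T_jf})\le\mathcal D_{r+2R+1}(\sqrt f)$.

Let $\sigma,\tau$ agree off $B(x,r)$, and apply the layer to both with common random variables. The outputs $\sigma',\tau'$ agree off $B(x,r+2R+1)$. By the triangle inequality in $L^2$,
$$\Big(\sqrt{T_jf(\sigma)}-\sqrt{T_jf(\tau)}\Big)^2\le\mathbb E\Big(\sqrt{f(\sigma')}-\sqrt{f(\tau')}\Big)^2\le T_j\big(o_{x,r+2R+1}\sqrt f\big)(\sigma).$$
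Now maximize over $\tau$, integrate against $\mu$, and sum over $x$.

**(iii)** $\mathcal D_r(h)\le C_2(r)\,\mathcal E(h)$.

For each $(x,\sigma)$, join $\sigma$ to a maximizing $\tau$ by a path from Lemma 6 with no repeated states. Its length is at most $q^{v_{r+q}}$. Each step has stationary flow, under resampling of the changed site, at least a constant times $\mu(\sigma)$.

A given step is used by boundedly many pairs $(x,\sigma)$: the site $x$ is within distance $r+q$ of the changed site, and $\sigma$ is determined off $B(x,r+q)$. Cauchy–Schwarz along the paths proves (iii).

Combining (3) with (i)–(iii) gives
$$\operatorname{Ent}f\le2\ell C_1\mathcal D_{R+L}(\sqrt f)\le C\,\mathcal E(\sqrt f).$$

It remains to bound the mixing time. For any probability measure $\nu$ and $f\geq 0$ with $\nu[f]=1$, Jensen's inequality gives
$$\operatorname{Ent}_\nu f\ge-2\log\nu[\sqrt f]\ge\operatorname{Var}_\nu\sqrt f.$$
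By homogeneity, $\operatorname{Ent}f\le C\sum_x\mu[\operatorname{Ent}_xf]$, where $\operatorname{Ent}_x$ is the entropy conditional on all sites but $x$.

By convexity of entropy and the chain rule, a Glauber step therefore multiplies relative entropy by at most $1-1/(Cn)$. The initial relative entropy is $O(n)$, because the field is bounded above and below. Pinsker's inequality gives the mixing bound, after enlarging $C$. This proves Proposition 7. ∎

## 4. Proofs of Theorems 1 and 2

**(A) ⇒ (G2).** Take $I$ and $g$ from Fact A, and let $a_j\mapsto a_j'$, $1\le j\le s$, be the folds from $H$ to $I$. We construct a level system on $G$ and verify the hypothesis of Proposition 7.

For $j\le s$, set $A_j(x)=H\setminus\{a_j\}$. Every $J$-instance has an $I$-valued solution, obtained by composing any solution with the folds. So $\Omega_j$ consists of the solutions that avoid $a_1,\dots,a_j$. Replacing $a_j$ by $a_j'$ at one site proves exchange at level $j$, with radius 0.

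Next, colour $G$ with $v_g$ colours so that distinct sites within distance $g$ have different colours. For each colour $c$ in increasing order, and each $a\in I$, add a level whose set at $x$ is $\{a\}$ if $x$ has colour $c$, and is empty otherwise. The resulting system separates all values at each site and has at most $q+qv_g$ levels.

Consider the level $i$ belonging to $(c,a)$, and assume exchange at the earlier levels. Let $\sigma,\tau\in\Omega_{i-1}$ and $x\in S_i(\tau)$. Both maps are $I$-valued. By (1) they have the same sets $S_l$ for $l<i$. In particular they agree on all colours below $c$.

TSSM gives an $I$-valued homomorphism $\gamma$ with $\gamma(x)=\tau(x)$ that equals $\sigma$ off $B(x,g)$ and wherever $\sigma=\tau$. So $\gamma$ respects the pins. Among sites of colour at most $c$, it can differ from $\sigma$ only at $x$. Therefore $\gamma\in\Omega_{i-1}$ and $S_i(\gamma)=S_i(\sigma)\cup\{x\}$.

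Proposition 7, with $R=g$, now gives (G2).

**The remaining implications.** Clearly (G2) implies (G1) and (G3). Suppose (A) fails, and take $G,x_0,\phi_1,\phi_2$ from Fact B. Put
$$V_n=B(x_0,n)\setminus\{y:\phi_1(y)=\phi_2(y)\in J\}.$$
For every field, the marginals of $\mu_{V_n,\phi_1}$ and $\mu_{V_n,\phi_2}$ at $x_0$ have disjoint supports, while $\operatorname{dist}(x_0,D)>n$. So (G1) fails. If $J=\emptyset$, subsequential limits give two distinct Gibbs measures on the component of $x_0$, and hence on $G$. So (G3) fails. This proves Theorem 1. ∎

**Proof of Theorem 2.** Use the level system above with $I=H$ and $s=0$. On $\mathbb Z^d$, colour by residues modulo $g+1$. The same TSSM argument proves the exchange property for every instance $(G,V,\phi)$, so (2) holds for each of them.

Only the comparison of two boundary conditions in §3.2 needs to change. We work in $G$ itself. Let $\sigma\in\Omega^1$, $\tau\in\Omega^2$, and $y\in V$ with $\operatorname{dist}(y,D)>L+g$.

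TSSM gives a homomorphism that equals $\tau$ on $B(y,L)$, and equals $\sigma$ on $D$ and wherever $\sigma=\tau$. It therefore equals $\sigma$ on $\partial V$. Resetting it to $\sigma$ off $V$ gives $\tau'\in\Omega^1$ that agrees with $\tau$ on $B(y,L)\cap(V\cup\partial V)$.

The scan reads only $V\cup\partial V$, so $\tau$ and $\tau'$ produce the same output at $y$. Applying (2) to $\sigma,\tau'$ therefore gives (2) for $\sigma,\tau$, with disagreements counted only in $V$. Iterate as in §3.2 over the sites of $V$ at distance greater than $jL+g$ from $D$. ∎

## 5. Theorem 3: sufficiency

Fix a homogeneous level system. A *covering* of $J$-instances is a homomorphism that is surjective on sites and sends each pinned site to a site pinned to the same value.

**Lemma 8.** Suppose levels $1,\dots,i$ are good, where $i\ge0$.

* **(a)** Every $J$-instance has the exchange property at these levels, with radius $q^2$.
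* **(b)** If $f:F\to F'$ is a covering, $h$ is a solution of $F'$, and $h\circ f$ is $i$-optimal, then $h$ is $i$-optimal.
* **(c)** If $\sigma,\tau$ are $i$-optimal solutions of a $J$-instance, then $(\sigma,\tau)$ takes values in $P_i$. Both projections are $i$-optimal on $P_i$.

*Proof.* We use induction on $i$. The case $i=0$ is trivial.

(a) Let $\sigma,\tau\in\Omega_{i-1}$ and $x\in S_i(\tau)$. By induction, $(\sigma,\tau)$ is a homomorphism into $P_{i-1}$. Apply Lemma 5 with $W=\{x\}$ and the $i$-monotone folds that witness goodness. Let $(\gamma,\gamma')$ be the result.

Pinned pairs are never folded, so $\gamma$ is a solution. It equals $\sigma$ off $B(x,q^2)$. Monotonicity gives $\gamma\in\Omega_{i-1}$, $S_i(\gamma)\supseteq S_i(\sigma)$ and $\gamma'(x)\in A_i$. The final pair at $x$ is not split, so $\gamma(x)\in A_i$.

(b) By induction $h$ is $(i-1)$-optimal. Let $h'$ be any $(i-1)$-optimal solution of $F'$. By (1), $h'\equiv_{i-1}h$ at every site, so $h'\circ f$ is $(i-1)$-optimal. By (1) again, $S_i(h'\circ f)\subseteq S_i(h\circ f)$. Every free site of $F'$ has a free preimage, so $S_i(h')\subseteq S_i(h)$.

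(c) The map $(\sigma,\tau)$ covers the substructure $Q$ of $H^2$ induced on its image. By (b), both projections are $i$-optimal on $Q$, so $Q\subseteq P_i$.

The projections are also $i$-optimal on the disjoint union of all $Q$ in the definition of $P_i$. This union covers $P_i$, so (b) gives the last assertion. ∎

Part (a) proves (M) ⇒ (E).

Assume (E). The field of Proposition 7 is then an activity that depends on $G$ only through $\Delta$, and it satisfies (SM). So (G1) holds, and Theorem 1 gives (A). Proposition 7 now gives (LS) as well, which proves (H2). Clearly (H2) implies (H1) and (H3).

## 6. Theorem 3: necessity

Assume that every system of initial segments, as described in Theorem 3, has a level that is not good. We construct one bounded-degree $G$ on which every activity fails $J$-SM and, if $J=\emptyset$, has several Gibbs measures. This will complete the proof of Theorem 3, including its last assertion.

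### 6.1 Two stable boxes

Fix a homogeneous level system and $0\le k\le m$. A *box* of a $J$-instance is a nonempty product $X=\prod_{x\in V}X_x$ contained in $\Omega$.

Call $X$ **$k$-stable** if each $X_x$ lies in one $\equiv_k$-class, and each pair $(x,c)$ with $x\in V$ and $c\notin X_x$ can be given a *rank* in $\{1,\dots,k+1\}$ as follows. If $(x,c)$ has rank $l$, then $c$ is $\equiv_{l-1}$-equivalent to the members of $X_x$, and one of these holds:

* **(S1)** $l\le k$, $X_x\subseteq A_l$ and $c\notin A_l$.
* **(S2)** $l\le k$, and every solution $\gamma$ with $\gamma(x)=c$ has a free site $y\neq x$ such that $(y,\gamma(y))$ has rank at most $l$.
* **(S3)** $l=k+1$ and $\{c\}\times\prod_{y\ne x}X_y\not\subseteq\Omega$.

**Lemma 9.** If some level is not good, then for each $k$ some $J$-instance with at most $N=2q^2$ sites has two distinct $k$-stable boxes.

*Proof.* Let $i$ be the first level that is not good, and put $P=P_{i-1}$. Apply $i$-monotone folds to $P$ until none is possible. Let $K$ be the result, and let $r:P\to K$ be the composite retraction. Then $K$ contains a pair that is split at level $i$.

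*The instance.* Let $F$ have sites $K\times\{0,1\}$. A tuple belongs to a relation of $F$ exactly when its image belongs to that relation of $K$. Pins are inherited from $K$. The projections of $K$ lift to solutions of $F$, which we again call $\pi_1,\pi_2$.

These solutions are $(i-1)$-optimal. Indeed, $\pi_j\circ r\equiv_{i-1}\pi_j$ on $P$, so $\pi_j\circ r$ is $(i-1)$-optimal by Lemma 8(c). Now apply Lemma 8(b) to the coverings $r:P\to K$ and $K\sqcup K\to F$.

*Normal values.* At a site $x$ lying over $u=(a,b)\in K$, call a value $c$ *normal* if
$$c\equiv_i a,\qquad (c,b)\in P,\qquad r(c,b)=u.$$
All values of $\pi_1$, including the pinned values, are normal. We claim:

> $(*)$ Let $x$ be a free site over $u=(a,b)$. Let $\gamma$ be an $(i-1)$-optimal solution of $F$ that is normal off $x$ and satisfies $a\in A_i\Rightarrow\gamma(x)\in A_i$. Then $\gamma(x)$ is normal.

By Lemma 8(c), $r\circ(\gamma,\pi_2)$ is a well-defined homomorphism $F\to K$. It agrees with the natural map $F\to K$ except possibly at $x$, where its value is $u'=r(\gamma(x),b)$.

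Take any tuple of $K$ and one occurrence of $u$ in it. Lift that occurrence to $x$, and lift all other entries to the copy of $K$ that does not contain $x$. Applying the homomorphism shows that $u'$ dominates $u$ in $K$.

By (1), $\gamma(x)\equiv_{i-1}a$. So if $u'\ne u$, then $u\mapsto u'$ would be an $i$-monotone fold of $K$. Hence $u'=u$. Monotonicity of $r$ now gives $\gamma(x)\in A_i\Rightarrow a\in A_i$. Thus $\gamma(x)\equiv_i a$, which proves $(*)$.

*The first box.* We define *allowed* values and a solution $\theta$.

* If $i\le k$, the allowed values are the normal ones. Choose $\theta$ to maximize $(|S_1|,\dots,|S_k|)$ lexicographically among solutions that are allowed everywhere.
* If $i>k$, all values are allowed, and $\theta=\pi_1$.

In both cases $\theta$ is $(i-1)$-optimal. Let $X$ be maximal among the boxes that contain $\theta$ and whose values at each $x$ are allowed and $\equiv_k\theta(x)$.

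For $c\notin X_x$, define the rank of $(x,c)$ to be the least $l\le k$ such that either $A_l$ separates $c$ from $\theta(x)$, or $l=i$ and $c$ is not allowed. If there is no such $l$, the rank is $k+1$, and (S3) follows from the maximality of $X$. The required $\equiv_{l-1}$-equivalence holds by definition.

Suppose $(x,c)$ has rank $l\le k$ and both (S1) and (S2) fail. Then some solution $\gamma$ has $\gamma(x)=c$, while its value at every other free site lies in the box or has rank greater than $l$. So $\gamma\equiv_{l-1}\theta$ everywhere, and $\gamma\equiv_l\theta$ off $x$.

* Suppose $l\ne i$. Failure of (S1) gives $c\in A_l$ and $\theta(x)\notin A_l$, so $\gamma$ beats $\theta$ at level $l$. For $l<i$, this contradicts the $(i-1)$-optimality of $\theta$. For $l>i$, all values of $\gamma$ are allowed, which contradicts the choice of $\theta$.
* Suppose $l=i$. Then $\gamma$ is $(i-1)$-optimal and normal off $x$. Failure of (S1) supplies the remaining hypothesis of $(*)$. So $c$ is normal, and its rank exceeds $i$, a contradiction.

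Thus $X$ is $k$-stable. Exchanging the roles of the two coordinates gives a $k$-stable box $X'$, built from $\pi_2$.

*The boxes differ.* Let $x$ lie over a split pair $(a,b)$. By the symmetry of the two constructions, we may assume $a\notin A_i$ and $b\in A_i$.

If $i\le k$, then $X_x$ is disjoint from $A_i$, while $X'_x\subseteq A_i$.

If $i>k$ and $X=X'$, this box contains both projections. Changing $\pi_1(x)$ to $b$ then gives an $(i-1)$-optimal solution. By $(*)$ we get $b\equiv_i a$, a contradiction. ∎

### 6.2 Choice of scales

For $t\ge0$, set $\kappa=e^{qt}$ and $\eta=1/(4q\kappa)$. Choose an integer $d=d(t)\ge2q+2$ so large that $\epsilon=1/(2dNq)$ satisfies
$$\epsilon\le\eta/2,\qquad 2\kappa(1-\eta^N)^d\le\epsilon .$$
Then choose $t^+>t$ with
$$2e^{-t^+}\le\epsilon,\qquad 2Nq\le e^{t^+/2}.$$
Put $t_0=0$ and $t_{j+1}=t_j^+$. These numbers depend only on $q$.

Let $\lambda$ be any activity, and list the values as $h_1,\dots,h_q$ in order of non-increasing weight. The *gap* of the segment $\{h_1,\dots,h_j\}$, for $1\le j<q$, is $\log(\lambda(h_j)/\lambda(h_{j+1}))$. Enumerate these segments as $A_1,\dots,A_{q-1}$ so that their gaps satisfy $\delta_1\ge\dots\ge\delta_{q-1}$.

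One of the $q$ open intervals $(t_j,t_{j+1})$, $0\le j<q$, contains no gap. Use the constants belonging to this $t=t_j$, and let $k$ be the number of gaps that are at least $t^+$. Then
$$\frac{\lambda(c)}{\lambda(c')}\le\begin{cases}e^{-\delta_l}&\text{if }c\notin A_l\text{ and }c'\in A_l,\\ e^{q\delta_l}&\text{if }c\equiv_{l-1}c',\\ \kappa&\text{if }c\equiv_k c'.\end{cases}\tag{4}$$

By assumption this level system has a level that is not good. Lemma 9 gives a $J$-instance $F$ with two distinct $k$-stable boxes. Let $V$ and $\Omega$ be its free sites and its solutions.

### 6.3 A tree recursion

For a family $\nu=(\nu_x)_{x\in V}$ of probability vectors on $H$, define
$$p_x(c)=\sum_{\gamma\in\Omega,\ \gamma(x)=c}\ \prod_{y\in V\setminus\{x\}}\nu_y(\gamma(y)),\qquad (\Psi\nu)_x(c)\propto\lambda(c)\,p_x(c)^d .$$

For a $k$-stable box $X$, let $\mathcal U_X$ be the set of families $\nu$ such that:

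* $\nu_x(c)\ge\eta$ for $c\in X_x$;
* $\nu_x(c)\le\epsilon$ for $c\notin X_x$;
* $\nu_x(c)\le2e^{-\delta_l}$ if $(x,c)$ has rank $l\le k$.

The family $\nu^X$ of uniform distributions on the sets $X_x$ belongs to $\mathcal U_X$.

**Lemma 10.** $\Psi(\mathcal U_X)\subseteq\mathcal U_X$.

*Proof.* Let $\nu\in\mathcal U_X$. For $c'\in X_x$, the inclusion $X\subseteq\Omega$ gives $p_x(c')\ge1-Nq\epsilon=1-1/(2d)$. So $p_x(c')^d\ge\frac12$, and for every $c$,
$$(\Psi\nu)_x(c)\le2\,\frac{\lambda(c)}{\lambda(c')}\,p_x(c)^d .$$

Let $(x,c)$ have rank $l$. We apply (4) in each case.

* Under (S1), the bound is at most $2e^{-\delta_l}$.
* Under (S2), a union bound gives $p_x(c)\le2Nqe^{-\delta_l}\le e^{-\delta_l/2}$. So the bound is at most $2e^{(q-d/2)\delta_l}\le2e^{-\delta_l}$.
* Under (S3), $p_x(c)\le1-\eta^N$. So the bound is at most $2\kappa(1-\eta^N)^d\le\epsilon$.

Since $2e^{-\delta_l}\le\epsilon$ for $l\le k$, all the required upper bounds hold.

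It follows that $(\Psi\nu)_x(X_x)\ge1-q\epsilon\ge\frac12$. The masses of any two members of $X_x$ have ratio at most $2\kappa$. So each is at least $1/(4q\kappa)=\eta$. ∎

### 6.4 The witness

Let $X,X'$ be the two boxes. After swapping them if necessary, there are $x_0\in V$ and $c_0\in X_{x_0}\setminus X'_{x_0}$.

Build a structure $G(F,x_0,d)$ as follows. Generation 0 is a single root of type $x_0$. At each site of generation $j$ whose type $x$ lies in $V$, attach $d$ new copies of $F$, identifying their site $x$ with that site. The remaining sites of these copies form generation $j+1$ and keep their types and pins.

This structure has bounded degree, and generation $n$ is at distance at least $n$ from the root. Any assignment that respects the pins and uses values from $X_x$ at sites of type $x$ is a homomorphism. The same holds for $X'$.

Let $W_n$ be the set of unpinned sites in generations below $n$. Truncate the structure after generation $n$. Give $W_n$ the activity $\lambda$, and give each unpinned site of generation $n$ and type $x$ the weights $\nu_x^X$. Summing from the leaves shows that the root has marginal $(\Psi^n\nu^X)_{x_0}$.

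Conditioning on generation $n$ expresses this marginal as a mixture of root marginals of measures $\mu_{W_n,\phi}$, where $\phi$ is a homomorphism that respects the pins. The same holds for $X'$. By Lemma 10, there are such homomorphisms $\phi_n,\phi_n'$ with
$$\mu_{W_n,\phi_n}(\text{root}=c_0)\ge\eta,\qquad \mu_{W_n,\phi_n'}(\text{root}=c_0)\le\eta/2 .$$

The pinned values agree and lie in $J$, so $D$ is contained in generation $n$. Hence $J$-SM fails. If $J=\emptyset$, the sets $W_n$ exhaust the structure, and subsequential limits give two distinct Gibbs measures.

Finally, let $G$ be the disjoint union of the structures $G(F,x_0,d)$ over all $J$-instances $F$ with at most $N$ sites, all their free sites $x_0$, and all $d\in\{d(t_0),\dots,d(t_{q-1})\}$. Up to isomorphism there are finitely many of these, and each maps to $H$. So $G$ has bounded degree and does not depend on $\lambda$, and every activity fails on it. This proves Theorem 3. ∎

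## 7. Proof of Corollary 4

**Part 1.** Take $J=\emptyset$. If the folds delete $a_1,\dots,a_{q-1}$, then the sets $A_j=H\setminus\{a_j\}$ separate all values. As in §4, they have the exchange property with radius 0. So (E) holds, and Theorem 3 gives (H2).

**Part 2.** A connected reflexive graph is *Helly* if every family of pairwise intersecting balls has a common vertex. Homomorphisms into it are exactly the 1-Lipschitz maps.

We use a standard extension property. Consider finitely many requirements $\operatorname{dist}_H(\gamma(y_j),c_j)\le\rho_j$, with integers $\rho_j\ge 0$, on a map $\gamma$ defined on a finite structure. Some homomorphism meets them if and only if
$$\operatorname{dist}_H(c_j,c_{j'})\le\rho_j+\rho_{j'}+\operatorname{dist}(y_j,y_{j'})\quad\text{for all }j,j'.\tag{5}$$
Necessity is the triangle inequality. For sufficiency, take a site $z$. The balls $B(c_j,\rho_j+\operatorname{dist}(y_j,z))$ meet pairwise. Assign $z$ a common vertex, and add this assignment as a requirement of radius 0. This preserves (5), so all sites can be assigned in turn.

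Let $A_1,\dots,A_m$ list all balls of $H$, and let $R$ be the diameter of $H$. We prove exchange by induction on the level $i$. Given $\sigma,\tau\in\Omega_{i-1}$ and $x\in S_i(\tau)$, require that $\gamma$:

* respects the pins;
* maps $S_l(\sigma)$ into $A_l$ for $l\le i$;
* equals $\sigma$ off $B(x,R)$;
* has $\gamma(x)\in A_i$.

The map $\sigma$ meets all requirements but the last. So (5) needs checking only for pairs that involve the last one. For pins and earlier levels it holds because $\tau$ meets both requirements, by (1). For level $i$ the two centres coincide. For sites off $B(x,R)$ it holds by the choice of $R$.

The resulting $\gamma$ has $S_l(\gamma)\supseteq S_l(\sigma)$ for $l\le i$, so it is $(i-1)$-optimal. This proves (E).

**Part 3.** Define a graph on $\mathbb Z_{10}$, invariant under translation by 2, by the neighbourhoods
$$N(0)=\{9,0,5\},\qquad N(1)=\{2,5,6,7\}.$$
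Add a looped vertex $u$ adjacent to all of $\mathbb Z_{10}$. For each $j\in\mathbb Z_{10}$, add a vertex $z_j$ whose neighbourhood is $L_j=\{j,j+1\}$. The result is a graph $H$ on 21 vertices.

Its square dismantles to the full diagonal in four steps.

1. The vertex $u$ dominates every $z_j$. So we can delete all non-diagonal pairs containing some $z_j$, by folding that coordinate to $u$.
2. A remaining non-diagonal pair whose entries do not form a set $L_j$ is adjacent to no $(z_j,z_j)$. It folds to $(u,u)$.
3. The only remaining non-diagonal neighbour of $(0,1)$ is $(5,6)$, which is adjacent to $(1,1)$. Every diagonal neighbour of $(0,1)$ is also adjacent to $(1,1)$. So $(0,1)$ folds to $(1,1)$. By symmetry we delete $(1,0)$ and all even translates of these two pairs.
4. The only remaining non-diagonal neighbour of $(1,2)$ is $(2,1)$, which is adjacent to $(2,2)$. So $(1,2)$ folds to $(2,2)$. By symmetry we delete all remaining non-diagonal pairs.

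Thus (A) holds with $J=H$.

Now take any homogeneous level system, and let $A_i$ be its first set that separates two elements of $\mathbb Z_{10}$. There is $j$ with $j\in A_i$ and $j+1\notin A_i$. By translation we may assume $j\in\{0,1\}$.

A site can be restricted to $L_h$ by joining it to a site pinned to $z_h$. Form a path whose sites are restricted as follows.

* If $j=1$, use $L_1,L_1$. It has the solutions $(1,2)$ and $(2,1)$.
* If $j=0$, use $L_0,L_5,L_5,L_0$. It has the solutions $(0,5,6,1)$ and $(1,6,5,0)$.

In either case each end can take the value $j$. Both ends cannot do so at once, because $1\not\sim1$, $0\not\sim6$ and $5\not\sim5$. All solutions are $(i-1)$-optimal, so exchange fails at level $i$ for every radius. Hence (E) fails, and by Theorem 3 so does (H1). ∎
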